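# Mobility of marginally pinned vortices at high temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the overdamped motion of a vortex threading a layered superconductor of thickness $L$ with point-like disorder. We prove that its linear mobility decays as $\exp[-L/L_c(T)]$, where $T/L_c$ is exactly the difference between the quenched and annealed free energies per unit length. This holds at every temperature, for short- and long-range correlators. For a marginal correlator $K(r)\propto r^{-2}\ln^\alpha r$ our error bound also locates the onset of the decay, at the length $\exp\{[C_\alpha+o(1)](T/T_{\rm dp})^{3/(2+\alpha)}\}$, with $C_\alpha$ given by a Bessel zero. The law of Müller, Gorokhov, and Blatter, so far established for equilibrium quantities only, therefore governs the motion of the vortex as well. For vortices $C_1\approx3.97$, and we obtain the complete crossover to short-range behavior caused by screening.

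---

A type II superconductor carries current without loss only as far as defects keep its vortices from moving [1]. For weak point-like disorder this effect is measured by the pinning length $L_c(T)$, which grows rapidly once thermal fluctuations spread the vortex over many defects. The length is usually computed in equilibrium and then interpreted as the size of a pinned segment. Here we compute the mobility itself and show that it is controlled by $L_c(T)$.

A vortex crossing $N$ layers of spacing $d$, with $L=Nd$, has the energy

$$
\mathcal H=\sum_{j=1}^N\Big[\frac{c}{2d}|\mathbf r_j-\mathbf r_{j-1}|^2+U_j(\mathbf r_j)\Big],\qquad
\langle U_i(\mathbf r)U_j(0)\rangle=d\,K(\mathbf r)\,\delta_{ij}. \tag{1}
$$

Here $\mathbf r_0,\dots,\mathbf r_N\in\mathbb R^2$, both ends are free, and $\langle\dots\rangle$ averages over the centered Gaussian disorder. We call the correlator *marginal* if it is radial and non-negative, with

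$$
K(r)=[1+o(1)]\,K_0\frac{\xi^2}{r^2}\ln^\alpha\frac r\xi\quad(\xi\ll r\ll\lambda),\qquad \alpha>-1, \tag{2}
$$

and if for all $r\ge2\xi$ it is at most $Ce^{-r/C\lambda}$ times this tail. The value $\lambda=\infty$ is allowed. Vortices have $\alpha=1$, with $\xi$ the coherence length and $\lambda=\kappa\xi$ the penetration depth [2]. We define $T_{\rm dp}=(cK_0\xi^2)^{1/3}$.

The model (1) is a directed polymer in its marginal dimension, and its equilibrium is well studied. For short-range disorder $\ln L_c\propto T^3$ [3], and the free energy is now known up to a constant factor [4]. For the tail (2), Müller, Gorokhov, and Blatter [2] found $\ln L_c\propto T^{3/(2+\alpha)}$ by functional renormalization, with an unknown coefficient. Following Lacoin [5], Cosco, Cottini, and Donadini [6] found the Bessel zero at which the second moment of the partition function diverges. Berger and Cottini [7] proved that this zero fixes the coefficient for the free energy of a lattice polymer with $\lambda=\infty$; see also Ref. [8]. None of these results concerns motion. On the dynamic side, barriers have been argued to scale like free energy fluctuations [9], and the diffusion constant of a *point* particle in a planar Gaussian potential is known by duality [10]. We know of no corresponding result for the mobility of a string.

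To state our results we measure displacements in units of $(Td/c)^{1/2}$. Then $\mathcal H/T$ becomes $H=\sum_j[\frac12|u_j-u_{j-1}|^2-V_j(u_j)]$, where $V_j$ has the correlator $Q(u)=(d/T^2)K(u\sqrt{Td/c})$. As for $\delta T_c$ disorder, $V_j=p*\omega_j$ is a white noise $\omega_j$ smeared by a form factor. We assume only that, for some $\delta>0$ and $A\ge3$,

$$
|\partial^ap(u)|\le A(1+|u|)^{-1-\delta},\qquad |a|\le4. \tag{3}
$$

For a given physical form factor, $A$ grows at most as a power of $T$; we assume this uniformly in $\lambda$.

Let $\mathsf E_x$ average over the clean string with $u_0=x$. We define $L_c=dN_c$ through

$$
W_n(x)=\mathsf E_x\prod_{j=1}^ne^{V_j(u_j)-Q(0)/2},\qquad
\frac1{N_c}=-\lim_{n\to\infty}\frac{\langle\ln W_n\rangle}{n}. \tag{4}
$$

Thus $T/L_c$ is the quenched minus the annealed free energy per length. By Jensen's inequality $\langle\ln W_n\rangle$ is superadditive, so the limit exists and

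$$
-nQ(0)/2\le\langle\ln W_n\rangle\le-n/N_c\le0. \tag{5}
$$

The string obeys the Langevin equation $\dot u=-\nabla H+\text{thermal noise}$. Let $\mu\le1$ be its long-time diffusion constant along the first axis $\mathbf e$, divided by that of the clean string. Through the Einstein relation, $\mu$ is the linear resistivity in units of the flux-flow resistivity. The variational formula for reversible diffusions [11] reads

$$
\mu=(N+1)\inf_F\big\langle W_N(0)\,\overline{|\nabla F|^2}\big\rangle,\qquad F=\mathbf e\cdot u_0+\phi(u,\omega). \tag{6}
$$

The bar is the Gibbs average at $u_0=0$. The function $\phi$ is bounded, smooth in $u$, and invariant under joint translations of string and disorder.

Our main result is the following. *Assume (3), and let $\ell\ge1$ be any integer with $\langle W_\ell^2\rangle\le A$. Then for every $N$*

$$
\Big|\ln\mu+\frac{L}{L_c}\Big|\le CB,\qquad B=\Lambda^3+\Lambda^{3/2}\sqrt{N/\ell},\qquad\Lambda=\ln(AN), \tag{7}
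$$

*where $C$ depends only on $\delta$ and on an upper bound for $Q(0)$.* One may always take $\ell=1$ after enlarging $A$. Hence $L^{-1}\ln\mu\to-1/L_c$ at every temperature.

For a marginal correlator, let $t_*$ be the first zero of the solution of

$$
\psi''+q(t)\psi=0,\quad\psi(0)=1,\quad\psi'(0)=0,\qquad q(t)=(T_{\rm dp}/T)^3\,t^\alpha\,\Theta(\ln\kappa-t). \tag{8}
$$

*Let $T\to\infty$ with $(T_{\rm dp}/T)^{3/(2+\alpha)}\ln\kappa$ fixed in $(0,\infty]$. Then, for each $\eta>0$,*

$$
\ln N_c=[2+o(1)]\,t_*,\qquad
\ln\frac1\mu=\begin{cases}O(\ln^3N_c),&N\le N_c^{1-\eta},\\[2pt] [1+o(1)]\,L/L_c,&N\ge N_c^{1+\eta}.\end{cases} \tag{9}
$$

For $\lambda=\infty$, the first relation is the counterpart for the model (1) of the theorem of Ref. [7]. The statements about $\mu$ and the dependence on $\kappa$ are new.

We first bound the free energy fluctuations, then the relaxation time of a string held at one end, and then reduce (6) to a planar conduction problem. This proves (7), after which we evaluate $N_c$. Constants $C$ may change from line to line. We write $Y=AN$ and, without loss of generality, take $A$ larger than a suitable constant.

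We begin with the fluctuations. Let $W_{ab}(x,y)$ be the average of $\prod_{a<j\le b}e^{V_j(u_j)-Q(0)/2}$ over the Gaussian bridge from $u_a=x$ to $u_b=y$. Changing $x$ and $y$ merely translates each $V_j$, so the law of $W_{ab}$ does not depend on them.

Let $D_j$ be the difference of two clean strings, and $g_n$ the Gaussian density of variance $n$ per component. The moment $\langle W_n^2\rangle=\mathsf E\exp\sum_{j=1}^nQ(D_j)$ increases with $n$, because $W_n$ is a martingale. For $k=b-a\le\min(\ell,N)$ this gives

$$
\langle W_{ab}^2\rangle=\frac{e^{Q(0)}}{g_{2k}(0)}\,\mathsf E\Big[e^{\sum_{j=1}^{k-1}Q(D_j)}g_2(D_{k-1})\Big]\le e^{Q(0)}k\langle W_\ell^2\rangle\le CY. \tag{10}
$$

Chen [12] proved that $s^{-1}\ln\langle e^{sf}\rangle$ is convex on the whole real line if $f$ is a convex function of a Gaussian vector with all exponential moments finite. Apply this at $s=-1,1,2$ to $f=\ln W$, where $W$ is any of our partition functions. (Keep finitely many noise modes, then use Fatou's lemma.) Since $\langle W\rangle=1$, we obtain

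$$
\langle W^{-1}\rangle\le\langle W^2\rangle. \tag{11}
$$

Now let $W$ be $W_n$, or $W_{ab}$ with $b-a=n$, where $n\le N$. We use a martingale over blocks, as in Ref. [13]. Cut the layers into $\lceil n/\ell\rceil$ blocks of length at most $\ell$. Write $W=W^{(i)}e^{X_i}$, where $W^{(i)}$ omits the Boltzmann factors of block $i$.

The quantity $e^{X_i}$ is an average of the bridge partition functions of block $i$, with weights independent of that block. Averaging over this block alone, (10), (11) and Jensen's inequality give $\langle e^{|X_i|}\rangle\le CY$.

Reveal the blocks in order. The $i$th martingale increment of $\ln W$ is a difference of two conditional averages of $X_i$. Its modulus divided by $C\Lambda$ therefore has a bounded conditional exponential moment. Consequently

$$
\big\langle e^{\theta(\ln W-\langle\ln W\rangle)}\big\rangle\le e^{C\theta^2\Lambda^2(1+n/\ell)},\qquad|\theta|\le1/C\Lambda. \tag{12}
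$$

Set $h_n=\Lambda^2+\Lambda^{3/2}\sqrt{n/\ell}$. At $|\theta|=\Lambda/Ch_n$ the right side of (12) is at most $Y^C$. It follows that

$$
|\ln W-\langle\ln W\rangle|\le Ch_n \tag{13}
$$

is *likely*. By this we mean that its failure probability can be made smaller than any prescribed power of $1/Y$ by increasing the constants.

To locate $\langle\ln W_N\rangle$ we use the fractional moment argument of Ref. [14]. Let $W_n(x;z)$ be the part of $W_n(x)$ ending in the unit square $z\in\mathbb Z^2$. Cut a long string every $n$ layers and use $(\sum a_i)^\theta\le\sum a_i^\theta$. For $0<\theta<1$ this yields

$$
e^{-\theta n/N_c}\le\sum_z\Big\langle\sup_{x\in[0,1]^2}W_n(x;z)^\theta\Big\rangle\le4e\sum_z\langle W_n(0;z)^\theta\rangle .
$$

The second step uses $g_1(y-x)\le e\sum_{x'}g_1(y-x')$, with $x'$ running over the four corners of the square.

Each term of the last sum is at most $\langle W_n^\theta\rangle$. For $|z|>Cn/\theta$ it is also at most $e^{-\theta|z|^2/4n}$. By (5), these distant terms contribute less than half of the left side when $C$ is large. Thus

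$$
\langle W_n^\theta\rangle\ge C^{-1}(\theta/n)^2e^{-\theta n/N_c}. \tag{14}
$$

Combining (5), (12) and (14) at $\theta=\Lambda/Ch_N$ gives

$$
|\langle\ln W_N\rangle+N/N_c|\le Ch_N. \tag{15}
$$

We next make the problem local. Choose $C_0\ge6$, depending on $\delta$, such that $R=Y^{C_0}$ obeys $AR^{-\delta}\le Y^{-3}$. Cut off $p$ smoothly between the radii $R/2$ and $R$, and call the resulting potential $\hat V_j$. Its correlator differs from $Q$ by at most $1/N$.

By (3), Sobolev's inequality and Gaussian concentration, the maximum of $|\hat V_j|+|\nabla\hat V_j|$ on a unit square exceeds $s$ with probability at most $2e^{-s^2/CA^2}$. The same holds for $V_j-\hat V_j$ with $A$ replaced by $Y^{-3}$. Hence the quantities

$$
\zeta(x)=1+\sum_j\sup_{|y-x|\le R}|V_j-\hat V_j|,\qquad
\Sigma(x)=\sum_j\sup_{|y-x|\le R}\big(|\hat V_j|+|\nabla\hat V_j|\big)
$$

satisfy $\langle e^{s\zeta}\rangle\le C$ and $\langle e^{s\Sigma}\rangle\le e^{CY^2}$ for each fixed $s>0$.

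Restrict the bond vectors $w_j=u_j-u_{j-1}$ to the ball $|w|\le\rho=Y^5$ in $\mathbb R^{2N}$. The string then stays within distance $R$ of $u_0=x$. Let $\hat W(x)$ and $\nu_x$ be the partition function (4) and the Gibbs measure restricted to this ball, in the potential $\hat V$. With $W_{\rm out}$ the contribution to $W_N$ from outside the ball,

$$
e^{-\zeta}\hat W\le W_N\le e^\zeta\hat W+W_{\rm out},\qquad\langle W_{\rm out}\rangle\le e^{-\rho^2/5}. \tag{16}
$$

The relaxation time $\tau(x)$ is the best constant in the Poincaré inequality ${\rm Var}_{\nu_x}f\le\tau\,\nu_x(|\nabla_wf|^2)$. We use two standard facts [15]. A unit Gaussian restricted to a convex set has Poincaré constant at most one. Multiplying a density by a positive function increases the constant by at most the ratio of that function's supremum to its infimum. This gives the crude bounds

$$
\tau\le e^{2\Sigma},\qquad|\ln\hat W|\le\Sigma+CN. \tag{17}
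$$

Typical points do much better. Call $x$ *good* if

$$
\Sigma(x)\le Y^3,\qquad|\ln\hat W(x)+N/N_c|\le CB,\qquad\ln\tau(x)\le CB. \tag{18}
$$

This depends only on the noise within distance $2R$ of $x$. We claim that, with probability at least $1/2$, all points of a given square of side $Y^{C_0+4}$ are good.

The first condition is likely to hold throughout the square, by the Gaussian tail bound. It gives $|\nabla\ln\hat W|\le Y^3$, so the second condition need only be checked on a mesh of $Y^C$ points. There it follows from (13), (15) and (16), since $\zeta\le C\Lambda$ and $W_{\rm out}\le e^{-\rho}$ are likely.

The third condition is the central step. Extend the noise periodically from the concentric square of side $M=Y^{C_0+5}$. This leaves $\nu_x$ unchanged for all $x$ under consideration. The periodic correlator is within $1/N$ of $Q$ for $|u|\le M/2$, and $D_j$ leaves this range with probability at most $Ce^{-M^2/CN}$. The periodic model therefore has $\langle W_k^2\rangle\le eA+1$ for $k\le\min(\ell,N)$, and (13) applies to its bridge partition functions $\tilde W_{ab}$.

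These functions are invariant under

$$
(x,y)\to\big(x+Mz,\;y+Mz+(b-a)Mz'\big),\qquad z,z'\in\mathbb Z^2 .
$$

It is also likely that the maximal forces of the $N$ periodic layers sum to at most $Y^3$. A mesh of $Y^C$ points thus covers *all* end points. With probability at least $9/10$, the force bound holds and

$$
|\ln\tilde W_{ab}(x,y)-\langle\ln\tilde W_{ab}\rangle|\le Ch_{b-a}\quad\text{for all }a<b\text{ and }x,y\in\mathbb R^2. \tag{19}
$$

On this event we relax long segments by relaxing shorter ones. The argument is a two-block recursion [16], and is a rigorous form of the barrier construction of Ref. [9].

Consider segments of at most $n$ bonds with the left end fixed anywhere. The right end is either fixed anywhere or is the free end of the string. Let $\tau_n$ be the supremum of their Poincaré constants with respect to $\nabla_u$. For $n\le5$, Eq. (19) with $b=a+1$ bounds the potential, so $\tau_n\le e^{Ch_1}$.

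For a segment of $n\ge6$ bonds, mark the layers $a<b$ at distance $\lfloor n/3\rfloor$ from its two ends. Let $\gamma$ be the maximal correlation between functions of $(u_j)_{j\le a}$ and functions of $(u_j)_{j\ge b}$. On centered functions, the sum of the two conditional expectations has norm at most $1+\gamma$. With the bar now denoting the Gibbs average of the segment,

$$
(1-\gamma)\,{\rm Var}f\le\overline{{\rm Var}(f\,|\,u_{j\le a})}+\overline{{\rm Var}(f\,|\,u_{j\ge b})}\le2\tau_{\lfloor3n/4\rfloor}\overline{|\nabla f|^2}. \tag{20}
$$

By the Markov property, $\gamma$ depends only on the joint law of $u_a$ and $u_b$:

$$
1-\gamma=\inf_{f_1,f_2}\frac{\overline{[f_1(u_a)-f_2(u_b)]^2}}{{\rm Var}f_1+{\rm Var}f_2}. \tag{21}
$$

For the clean Gaussian string, $\gamma$ is the ordinary correlation coefficient. It is at most $1/2$ for a fixed right end and at most $1/\sqrt2$ for a free one.

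Disorder multiplies the joint density by three factors $\tilde W$, the last of which is averaged over the end point if that is free. By (19), the supremum and infimum of this product differ by a factor at most $e^{Ch_n}$. Equation (21) then gives $1-\gamma\ge e^{-Ch_n}$, and (20) gives $\tau_n\le e^{Ch_n}\tau_{\lfloor3n/4\rfloor}$. There are $O(\Lambda)$ levels, and the terms $\sqrt{n/\ell}$ sum geometrically. Hence

$$
\ln\tau_N\le CB. \tag{22}
$$

It remains to restrict to the ball. Extend a function $f$ on the ball by inversion, $f(w)=f(w')$ with $w'=\rho^2w/|w|^2$. This map is a contraction for $|w|>\rho$. Put $s=|w|-|w'|$.

The elastic energy at $w$ exceeds that at $w'$ by at least $\rho s$. The potential energies differ by at most $Y^4s$, and the Jacobian is $(|w|/\rho)^{4N}\le e^{4Ns/\rho}$. Since $\rho\ge Y^4+4N/\rho$, the Boltzmann-weighted integral of $|\nabla_wf|^2$ outside the ball is at most the one inside. Using $|\nabla_uf|^2\le4|\nabla_wf|^2$, we find $\tau(x)\le8\tau_N$. This proves the claim.

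We now turn to the mobility. For a stationary field $\sigma(x)>0$ define the effective conductivity

$$
\sigma_{\rm eff}[\sigma]=\inf_G\langle\sigma|\nabla G|^2\rangle ,
$$

where $G(x)-\mathbf e\cdot x$ is bounded and stationary. Choosing $F=G(u_0)$ in (6) bounds $\mu$ from above. Conversely, given $F$, put $G(x)=\nu_x(F)$. Differentiating at fixed $w$ gives

$$
\nabla G=\nu_x\Big(\sum_j\nabla_{u_j}F\Big)+{\rm Cov}_{\nu_x}\Big(F,\sum_j\nabla\hat V_j(u_j)\Big).
$$

Since $|\nabla_wF|\le N|\nabla F|$, we have $|\nabla G|^2\le[2(N+1)+2N^2\Sigma^2\tau]\,\nu_x(|\nabla F|^2)$. Dropping the configurations outside the ball from (6), we obtain

$$
\sigma_{\rm eff}[\sigma]\le\frac\mu{N+1}\le\sigma_{\rm eff}[W_N],\qquad
\sigma=\frac{e^{-\zeta}\hat W}{2(N+1)+2N^2\Sigma^2\tau}. \tag{23}
$$

Both conductivities are set by good points, in the spirit of the percolation picture of hopping conduction [17]. To prove this, let $J=Y^3$ and tile the plane with squares of side $S=10JR$. In each rectangle formed by two adjacent squares, draw $J$ parallel lanes of unit width along its full length. Keep them at least $5R$ from each other and from the long sides.

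The lanes of one rectangle are independent, and each consists entirely of good points with probability at least $1/2$. Select the first such lane. If there is none, which has probability at most $2^{-J}$, select the first lane.

In every square the selected horizontal lanes cross the selected vertical ones. Their center lines therefore contain a curve running along each row of squares, and a curve running along each column.

For the upper bound, let $G$ jump by $S$ across each column curve, and smooth it over a radius $1/2$. Then $|\nabla G|\le CS$, and $\nabla G$ vanishes outside the selected lanes. Averaging over the position of the tiling makes $G-\mathbf e\cdot x$ stationary and, by convexity, does not increase the mean energy.

Use (16) and (18) on good lanes. Where no good lane exists, use (16), (17) and the Schwarz inequality. This gives

$$
\sigma_{\rm eff}[W_N]\le CS^2\big[e^{-N/N_c+CB}+e^{CY^2}2^{-J/2}+e^{-\rho^2/5}\big]. \tag{24}
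$$

For the lower bound, note that every admissible $G$ increases on average by $S$ per square along a row curve. The same holds for all translates of the curve by less than $1/2$. Averaging over these translates gives $S\le C\langle\int_{\mathcal L}|\nabla G|\rangle$, where $\mathcal L$ is the part of the selected lanes inside one square. By the Schwarz inequality,

$$
S^2\le C\Big\langle\int_{\mathcal L}\sigma^{-1}\Big\rangle\,S^2\langle\sigma|\nabla G|^2\rangle .
$$

Estimating good and bad lanes as before, we get

$$
1/\sigma_{\rm eff}[\sigma]\le CS^2\big[e^{N/N_c+CB}+e^{CY^2}2^{-J/2}\big]. \tag{25}
$$

In (24) and (25) the first term dominates, because $J=Y^3$ and $N/N_c\le CY$. Moreover $\ln S\le C\Lambda$. Together with (23), this proves (7).

We now evaluate $N_c$ and $\ell$ for a marginal correlator. In the limit stated above (9), $\psi$ is a fixed function of $t/t_*$, concave on $[0,t_*]$. Also $Q(0)\to0$ and $\ln A=O(\ln t_*)$. From here on, constants may depend on the correlator, on the fixed scaling ratio and on $\eta\in(0,1)$.

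Put $t=\ln_+|u|$ and $t_n=\frac12\ln n$, with $t_n$ of order $t_*$. By (2), the measure $Q\,d^2u/2\pi$ equals $q(t)\,dt$ on $t\le Ct_*$, up to an error of total mass $o(1/t_*)$. Indeed, the change of length unit shifts $t$ by only $O(\ln t_*)$, and the core is negligible because $\alpha>-1$.

The Green function of $D_j$ is

$$
\Gamma_n(u)=\sum_{j=1}^ng_{2j}(u)=\frac1{2\pi}\ln_+\frac{\sqrt n}{1+|u|}+O(e^{-u^2/8n}).
$$

The angular average of $\Gamma_n(u-u')$ is therefore $[t_n-\max(t,t')]_+/2\pi+O(1)$, and the error decays rapidly for $\big||u|-|u'|\big|>\sqrt n$. Any annulus of width $\sqrt n$ has $Q$-mass $O(1/t_*)$. For radial $f$ with $0\le f\le1$ we conclude that, uniformly in $u$,

$$
\Gamma_n*(Qf)=\int_0^{t_n}[t_n-\max(t,t')]_+\,q(t')f(t')\,dt'+o(1). \tag{26}
$$

First take $t_n=(1-\eta)t_*$, up to rounding, and $f=\psi(\min(t,t_n))$. By (8) the integral in (26) equals $f-\psi(t_n)$, and by concavity $f\ge\psi(t_n)\ge\eta$. Hence $\Gamma_n*[(e^Q-1)f]\le(1-\eta/2)f$ at large $T$. Expanding $\prod_j[1+(e^{Q(D_j)}-1)]$ gives

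$$
\langle W_n^2\rangle\le\eta^{-1}\sum_{i\ge0}(1-\eta/2)^i=2/\eta^2. \tag{27}
$$

So $\ell=n$ is allowed in (7). By (5) and (11), we also have $N_c\ge n/\ln(2/\eta^2)$.

Next take $t_n=(1+\eta)t_*$ and $f=\psi(t)\Theta(t_*-t)$. For $t\le t_*$ the integral in (26) equals $f+\eta t_*|\psi'(t_*)|$, which is at least $f+\eta$ by concavity.

Let $Q'=Q\,\chi(u/\sqrt n)$. Here $\chi$ is continuous, non-negative, positive definite and supported in the unit disc, with $\chi(0)=1$. The cutoff tends to one on the support of $f$. At large $T$, therefore,

$$
\Gamma_n*(Q'f)\ge(1+\eta/2)f,\qquad \frac1{t_*}\le\int Q'f\le\int Q'\le\frac C{t_*}. \tag{28}
$$

We turn this growth into a bound on $N_c$ by testing the disorder with one high order of perturbation theory, an idea due to Berger and Lacoin [18]; see also Ref. [7]. Take $m$ blocks of $kn$ layers, with $k$ and $m$ chosen below. Put $N'=mkn$ and $M'=\sqrt{N'}\ln N'$.

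Kahane's inequality [19] states that lowering the correlator pointwise increases the average of a concave function of $W$. To bound $\langle\sqrt{W_{N'}}\rangle$ from above we may thus replace $Q$ by $Q'$. We may also periodize $Q'$ with period $M'$, which affects only strings that wander farther than $M'/4$.

Now translate the disorder of each block by an independent uniform vector on the torus. This preserves its law. Averaging over the translations inside the square root gives

$$
\langle\sqrt{W_{N'}}\rangle\le\langle\sqrt Z\rangle^m+2e^{-(\ln N')^2/64}, \tag{29}
$$

where $Z$ is the partition function of one block with a uniformly distributed starting point.

Expand $Z=1+\sum_{i\ge1}Z_i$ in Hermite polynomials of degree $i$ in the disorder. Then

$$
s_i\equiv\langle Z_i^2\rangle=\frac1{i!}\,\mathsf E\Big[\sum_{j=1}^{kn}Q'(D_j)\Big]^i ,
$$

with $D_0$ uniform on the torus. Ordering the layer indices gives

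$$
s_i\le\frac{C^i}m,\qquad s_k\ge\frac{n}{M'^2}\,\frac{(1+\eta/2)^{k-1}}{t_*}. \tag{30}
$$

In the upper bound, the first index contributes $(kn/M'^2)\int Q'$. Each further index contributes at most $Q(0)+C\ln(kn)\int Q'$, which is bounded as long as $k\le n$. In the lower bound we keep only gaps between $1$ and $n$ and iterate (28).

Choose $k=O(\ln t_*)$ such that $(1+\eta/2)^{k-1}\ge t_*^7$. Then choose $m=e^{O(k)}$ such that $9^k\sum_{i=1}^{2k}s_i\le1$. These choices give $N'=n\,t_*^{O(1)}$.

The polynomial $Z_k^2$ has degree $2k$, and Gaussian hypercontractivity [20] gives $\langle Z_k^4\rangle^{1/2}\le3^ks_k$. Therefore

$$
\langle ZZ_k^2\rangle\le s_k+3^ks_k\Big(\sum_{i=1}^{2k}s_i\Big)^{1/2}\le2s_k .
$$

The Schwarz inequality now gives

$$
s_k^2=\langle(Z-1)Z_k\rangle^2\le\langle(\sqrt Z-1)^2\rangle\,\langle2(Z+1)Z_k^2\rangle\le12\,s_k\big(1-\langle\sqrt Z\rangle\big). \tag{31}
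$$

By (30), $ms_k\ge t_*^6/[k(\ln N')^2]\ge(\ln N')^2$ at large $T$. Equations (29) and (31) then give $\langle\sqrt{W_{N'}}\rangle\le3e^{-(\ln N')^2/64}$. Comparison with (14) at $\theta=1/2$ shows that $N_c\le N'$.

Since $\eta$ is arbitrary, $\ln N_c=[2+o(1)]t_*$. By (27) we may then use $\ell\ge N_c^{1-\eta/2}$ in (7). For $N\le N_c^{1-\eta}$ this gives $B=O(\ln^3N_c)$. For $N\ge N_c^{1+\eta}$ it gives $\sqrt{N/\ell}\le(N/N_c)^{3/4}$ and $\Lambda=O(\ln(N/N_c))$, so that $B=o(N/N_c)$. This proves (9).

Without screening, (8) is solved by

$$
\psi\propto\sqrt t\,J_{-\nu}\big[2\nu(T_{\rm dp}/T)^{3/2}t^{1/(2\nu)}\big],\qquad\nu=\frac1{2+\alpha}.
$$

With $j_{-\nu}$ the first positive zero of the Bessel function, the length at which the vortex becomes pinned is

$$
L_c(T)=d\,\exp\Big\{[C_\alpha+o(1)]\Big(\frac T{T_{\rm dp}}\Big)^{3/(2+\alpha)}\Big\},\qquad
C_\alpha=2\Big(\frac{j_{-\nu}}{2\nu}\Big)^{2\nu}. \tag{32}
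$$

The coefficient does not depend on the layer spacing, and it agrees with Ref. [7] after conversion of units. In particular $C_0=\pi$, and the tabulated value $j_{-1/3}\approx1.866$ gives $C_1\approx3.97$.

For a vortex, $\alpha=1$ and $\kappa$ is finite. Put $\Psi(y)=\sqrt3\,{\rm Ai}(-y)+{\rm Bi}(-y)$, whose first positive zero is $C_1/2$. Beyond $t=\ln\kappa$ the solution of (8) is linear. With $y=(T_{\rm dp}/T)\ln\kappa$, Eq. (9) becomes

$$
\ln\frac{L_c}d=[1+o(1)]\,\frac T{T_{\rm dp}}\times
\begin{cases}C_1,&y\ge C_1/2,\\[2pt] 2y+2\Psi(y)/|\Psi'(y)|,&y\le C_1/2.\end{cases} \tag{33}
$$

The simple exponential law thus holds up to $T_u=(2/C_1)T_{\rm dp}\ln\kappa\approx0.50\,T_{\rm dp}\ln\kappa$, which fixes the coefficient in the estimate of Ref. [2]. For small $y$, Eq. (33) reduces to $4(T/T_{\rm dp})^3/\ln^2\kappa$. The cubic law returns, but with a coefficient reduced by $\ln^2\kappa$.

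These results concern a single vortex in a laterally infinite sample with fixed layer spacing. The limit of long times is taken before that of large thickness, so creep at a finite driving force is not covered. Below $L_c$, Eq. (9) excludes an exponential suppression of the mobility but does not show that $\mu$ is of order one. We have not determined the prefactor of $L_c$.

In conclusion, the linear mobility of a vortex of length $L$ is thermally activated, and its activation energy is asymptotically equal to the quenched minus the annealed free energy, $TL/L_c$. For marginal correlators the activated regime begins, to logarithmic accuracy, at the length (32). For vortices, Eq. (33) gives this length throughout the crossover from $\ln L_c\propto T$ to $\ln L_c\propto T^3$.

---

[1] G. Blatter, M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin, and V. M. Vinokur, Rev. Mod. Phys. **66**, 1125 (1994).

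[2] M. Müller, D. A. Gorokhov, and G. Blatter, arXiv:cond-mat/0104232.

[3] M. V. Feigel'man and V. M. Vinokur, Phys. Rev. B **41**, 8986 (1990); D. A. Gorokhov and G. Blatter, arXiv:cond-mat/9907470.

[4] Q. Berger, F. Caravenna, and N. Turchi, arXiv:2508.02478; Q. Berger and S. Nakajima, arXiv:2605.30707.

[5] H. Lacoin, Ann. Probab. **39**, 139 (2011).

[6] C. Cosco, F. Cottini, and A. Donadini, arXiv:2509.16694.

[7] Q. Berger and F. Cottini, arXiv:2608.30829.

[8] J. Cao, G. Rang, and J. Wu, arXiv:2608.29501; *Critical stochastic heat flow for planar directed polymers with non-summable spatial correlations*, arXiv:2612.28244.

[9] L. V. Mikheev, B. Drossel, and M. Kardar, arXiv:cond-mat/9503020; B. Drossel and M. Kardar, arXiv:cond-mat/9508024.

[10] A. M. Dykhne, Sov. Phys. JETP **32**, 63 (1971); D. S. Dean, I. T. Drummond, and R. R. Horgan, arXiv:cond-mat/0311125.

[11] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

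[12] W.-K. Chen, arXiv:2311.08351, Theorem 1.

[13] K. S. Alexander and N. Zygouras, Electron. J. Probab. **18**, no. 5 (2013).

[14] F. Comets and V. Vargas, ALEA **2**, 267 (2006).

[15] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976); R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987).

[16] F. Martinelli, *Lectures on Glauber dynamics for discrete spin models*, in Lecture Notes in Mathematics **1717** (Springer, 1999).

[17] V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[18] Q. Berger and H. Lacoin, Ann. Inst. H. Poincaré Probab. Stat. **53**, 430 (2017).

[19] J.-P. Kahane, Ann. Sci. Math. Québec **9**, 105 (1985).

[20] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 5.
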